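\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HG}{\mathcal{H}^{\mathrm{Gor}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}

\begin{document}

\title{Odeco tensors and the symmetric determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Robeva's quadrics define the Zariski closure of the complex symmetric
odeco tensors of format $n \times n \times n$ when $n \leq 3$.
Biaggi-Draisma-Seynnaeve showed that they fail to do so when $n \geq 12$,
using a computer-assisted result on non-smoothable Gorenstein algebras.
We give a short proof of both statements by linear algebra, with no
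machine computation. Our counterexample is the determinant of a symmetric
$3 \times 3$ matrix, placed on an isotropic subspace of $\CC^{12}$. We also
shorten their comparison of the unital locus with the Hilbert scheme of
points, and correct its statement for even $n$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Rob16}, Robeva wrote down quadrics that vanish on orthogonally
decomposable (odeco) tensors. She conjectured that they generate the ideal
of these tensors, and verified this for symmetric three-tensors in
dimension $n \leq 3$. The quadrics say that an algebra attached to the
tensor is associative, and their real solutions are exactly the real odeco
tensors \cite{BDHR17}. Over $\CC$, however, Koiran \cite{Koi21} found
solutions that are not even limits of odeco tensors, and
Biaggi-Draisma-Seynnaeve \cite{BDS22} proved that such solutions exist for
all $n \geq 12$.

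The proof in \cite{BDS22} decomposes algebras into local and nilpotent
factors and constructs a unitalisation morphism that raises the dimension
by two. This reduces the problem to the existence of a non-smoothable
Gorenstein algebra of dimension $14$. That existence is the hard step, and
it is quoted from \cite{Jel18}, where it is established with computer
assistance. The recent certificate of Dole\v{z}\'alek-Micha{\l}ek
\cite{DM26} for such an algebra is also checked by computer, and we know of
no earlier proof by hand.

Here we work directly with the tensor
\begin{equation} \label{eq:D}
D=\det \begin{pmatrix} u_1&u_6&u_5\\ u_6&u_2&u_4\\ u_5&u_4&u_3
\end{pmatrix} \in S^3\CC^{12}, \qquad u_j:=e_j+\sqrt{-1}\,e_{j+6}.
\end{equation}
At a limit of odeco tensors in dimension $12$, the linearisation of
Robeva's equations has at least $78$ independent solutions. We show that at
$D$ it has at most $56+15+6=77$. The one rank computation that this
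requires is settled by the one-line identity \eqref{eq:Key}. Neither
Hilbert schemes nor smoothability enter the argument.

Excluding a point from a component by showing that its tangent space is too
small is the method of Iarrobino-Emsalem \cite{IE78}. Iarrobino applied it
to the apolar algebra of a cubic in six variables (see \cite{IK99}), and
Szafarczyk \cite{Sza22} treated cubics in more variables. For the relation
with the rank conditions of \cite{DM26}, see \cite{DJOSS26}. The map $\rho$
in Lemma~\ref{lm:Quartic} is, for our cubic, the transpose of the map whose
degeneracy locus is studied in \cite{Jel18}. The explicit cubic in
\cite[Example 3.3]{Sza21}, which is verified by means of \cite{Jel18}, even
has the same five monomials as $D$, with other coefficients. Our
contribution is to take the determinant itself, for which the rank of
$\rho$ is visible, and to count directly on Robeva's equations.

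\subsection{Organisation of this paper}
Section~\ref{sec:Setup} fixes notation and states the results.
Section~\ref{sec:Linear} gives the lower bound on the number of solutions
of the linearised equations, and Section~\ref{sec:Det} gives the upper
bound at $D$. Section~\ref{sec:XY1} combines the two and treats $n \leq 3$,
which completes the proof of the main theorem. Section~\ref{sec:XY2}, on
the unital locus, is independent of that proof.

\section{Set-up} \label{sec:Setup}

\subsection{Odeco tensors}
Let $V$ be an $n$-dimensional complex vector space with a nondegenerate
symmetric bilinear form $(.|.)$, which we use to identify $V$ with $V^*$.
Elements of $S^dV$ are written as polynomials in vectors and evaluated as
symmetric $d$-linear forms; thus $v^3(x,y,z)=(v|x)(v|y)(v|z)$. Our
terminology follows \cite{BDS22}.

\begin{de}
A tensor is {\em strongly odeco} if it equals $\sum_i \lambda_i e_i^3$ for
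some orthonormal basis $e_1,\ldots,e_n$ of $V$ and some $\lambda_i \in \CC$.
The Zariski closure in $S^3V$ of the set of these tensors is $Y(V)$.
\end{de}

\subsection{Robeva's equations}
A tensor $T \in S^3V$ defines a commutative product on $V$ by
$(xy|z)=T(x,y,z)$. The operators $L_x:y \mapsto xy$ are self-adjoint.
Since $((xy)z|w)=(xy|zw)$, the product is associative if and only if
\begin{equation} \label{eq:Robeva}
(xy|zw) \text{ is symmetric in } x,y,z,w.
\end{equation}

\begin{de}
The quadratic conditions \eqref{eq:Robeva} on $T$ are {\em Robeva's
equations}, and $X(V) \subseteq S^3V$ is their solution set.
\end{de}

For $T=\sum_i \lambda_i e_i^3$, the form in \eqref{eq:Robeva} is
$\sum_i \lambda_i^2 e_i^4$. Hence $Y(V) \subseteq X(V)$.

\subsection{The main theorem}

\begin{thm}[\cite{Rob16,BDS22}] \label{thm:XY1}
If $n \leq 3$, then $X(V)=Y(V)$. If $n \geq 12$, then
$X(V) \supsetneq Y(V)$.
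\end{thm}

(The last inclusion is misprinted as $\subsetneq$ in \cite{BDS22}.) The
proof is completed in Section~\ref{sec:XY1}.

\subsection{The unital locus}
Let $X^0(V) \subseteq X(V)$ and $Y^0(V) \subseteq Y(V)$ be the subsets
where the product has a unit element. They are open, because an associative
commutative product has a unit exactly when some $L_x$ is invertible. Let
$\HG$ be the Gorenstein locus in the Hilbert scheme of $n$ points in
$\mathbb{A}^n$, with its reduced structure.

The second theorem of \cite{BDS22} asserts that $X^0(V)$ and $\HG$ have
equally many irreducible components. This fails for $n=14$
(Remark~\ref{re:14}), but it becomes true once the orthogonal group is
taken into account.

\begin{thm} \label{thm:XY2}
The irreducible components of $\HG$ are in bijection with the
$\OO(V)$-orbits of irreducible components of $X^0(V)$, and the smoothable
component corresponds to $\{Y^0(V)\}$. For odd $n$, every orbit consists of
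a single component.
\end{thm}

In particular, $X^0(V)=Y^0(V)$ if and only if $\HG$ is irreducible. So the
conclusion drawn in \cite{BDS22}, that $X^0(V)=Y^0(V)$ precisely for
$n \leq 13$, is unaffected. That conclusion rests on the results of
\cite{CJN15} about $\HG$, which we do not reprove.

\section{The linearised equations} \label{sec:Linear}

\subsection{Motivation}
A general odeco tensor can be moved inside $X(V)$ in $\binom{n+1}{2}$
independent directions. The number of first-order motions cannot drop in a
limit, so it gives a test for membership of $Y(V)$.

\subsection{A lower bound on $Y(V)$}
Fix $T \in S^3V$ and its product. For $H \in S^3V$, the derivative of
$(xy|zw)$ with respect to $T$ in the direction $H$ is
\[ G_H(x,y,z,w):=H(xy,z,w)+H(zw,x,y). \]
The solution space of the linearised equations is therefore
\[ K(T):=\{H \in S^3V \mid G_H \text{ is symmetric in all four
arguments}\}. \]

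\begin{lm} \label{lm:Lower}
If $T \in Y(V)$, then $\dim K(T) \geq \binom{n+1}{2}$.
\end{lm}

\begin{proof}
The space $K(T)$ is the kernel of a matrix that depends linearly on $T$, so
the inequality is a Zariski-closed condition on $T$. We may thus assume
that $T=\sum_i \lambda_i e_i^3$, with the $e_i$ orthonormal and all
$\lambda_i \neq 0$. The velocity at $T$ of any curve in $X(V)$ lies in
$K(T)$. Varying $\lambda_i$ gives $e_i^3 \in K(T)$, and rotating the plane
$\langle e_i,e_j \rangle$ gives
$\lambda_i e_i^2e_j-\lambda_j e_ie_j^2 \in K(T)$ for $i<j$. These
$n+\binom{n}{2}$ tensors are independent, since no two share a monomial.
\end{proof}

\subsection{Adding a dimension}

\begin{lm} \label{lm:Add}
Let $T \in X(V)$, and let $V'=V \oplus \CC e$ with $e \perp V$ and
$(e|e)=1$. Then $T':=T+e^3$ lies in $X(V')$, and
$\dim K(T') \leq \dim K(T)+n+1$.
\end{lm}

\begin{proof}
The product on $V'$ extends that on $V$ by $eV=0$ and $ee=e$, so it is
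associative. For $H \in K(T')$ and $x,y \in V$ we have
\[ H(xy,e,e)+H(e,x,y)=G_H(x,y,e,e)=G_H(x,e,y,e)=0. \]
So $H$ is determined by its restriction to $V$, which lies in $K(T)$,
together with the linear form $H(.,e,e)$ on $V'$.
\end{proof}

\section{The symmetric determinant} \label{sec:Det}

\subsection{Motivation}
Every cubic in the vectors of an isotropic subspace satisfies Robeva's
equations \cite[Section 5]{BDS22}. We choose one whose algebra has many
elements of square zero, because evaluating $G_H$ on such elements gives
simple constraints.

\subsection{The tensor and its product}
Let $W$ be the $6$-dimensional space of symmetric $3 \times 3$ matrices and
let $U:=W^*$. In this section $V:=W \oplus U$, where $W$ and $U$ are
isotropic and $(u|x):=u(x)$ for $u \in U$ and $x \in W$. Then $S^dU$
consists of the symmetric $d$-linear forms on $V$ that vanish as soon as
one argument lies in $U$; we also regard these as forms on $W$.

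Define $D \in S^3U$ by $D(x,x,x)=\det(x)$ for $x \in W$. Up to an isometry,
this is the tensor \eqref{eq:D}. For $a \in \CC^3$, write
$\hat a:=aa^{\mathsf T} \in W$. The product defined by $D$ satisfies
\begin{equation} \label{eq:Product}
UV=0, \qquad \hat a\hat a=0, \qquad
\operatorname{span}\{xy \mid x,y \in W\}=U.
\end{equation}
Indeed, $D \in S^3U$ gives $UV=0$ and $VV \subseteq U^\perp=U$. The rest
follows from the formula $(xx|z)=\frac13\tr(\adj(x)z)$ for $x,z \in W$,
because $\adj(\hat a)=0$ and every invertible element of $W$ is the
adjugate of an element of $W$. By \eqref{eq:Product} all triple products
vanish, so $D \in X(V)$.

\subsection{Cubics and quartics on rank-one matrices}

\begin{lm} \label{lm:Cubic}
If $C \in S^3U$ satisfies $C(\hat a,\hat a,\hat b)=0$ for all
$a,b \in \CC^3$, then $C$ is a scalar multiple of $D$.
\end{lm}

\begin{proof}
Every singular $x \in W$ has the form $\hat a+\hat b$, and expanding gives
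$C(x,x,x)=0$. So this cubic is divisible by the irreducible cubic $\det$.
\end{proof}

\begin{lm} \label{lm:Quartic}
The forms $G \in S^4U$ that satisfy $G(\hat a,\hat a,\hat b,\hat b)=0$ for
all $a,b \in \CC^3$ make up a space of dimension $6$.
\end{lm}

\begin{proof}
Identify $U$ with the space of quadratic forms on $\CC^3$ by
$u(a):=u(\hat a)$, and let $Q$ be the $15$-dimensional space of quartic
forms on $\CC^3$. The polynomial $G(\hat a,\hat a,\hat b,\hat b)$ is
quartic in $a$, quartic in $b$, and unchanged when $a$ and $b$ are swapped.
So the space in question is the kernel of the linear map
\[ \rho:S^4U \to S^2Q, \qquad u^{\otimes 4} \mapsto (u^2)^{\otimes 2}, \]
where $u^2 \in Q$ is the square of the quadratic form $u$. Since
$\dim S^4U=126$ and $\dim S^2Q=120$, it suffices to show that $\rho$ is
surjective.

Let $\alpha,\beta$ be linear forms on $\CC^3$. We have
$(\alpha^2 \pm \beta^2)^2=(\alpha^4+\beta^4) \pm 2(\alpha\beta)^2$, so the
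parallelogram law gives
\begin{equation} \label{eq:Key}
\rho\bigl((\alpha^2+\beta^2)^{\otimes 4}+(\alpha^2-\beta^2)^{\otimes 4}
-8(\alpha\beta)^{\otimes 4}\bigr)=2(\alpha^4+\beta^4)^{\otimes 2}.
\end{equation}
The image of $\rho$ also contains $(\alpha^4)^{\otimes 2}$ and
$(\beta^4)^{\otimes 2}$, hence it contains
$\alpha^4 \otimes \beta^4+\beta^4 \otimes \alpha^4$. These tensors span
$S^2Q$, because fourth powers of linear forms span $Q$.
\end{proof}

\begin{re}
Both lemmas reflect classical geometry. The first says that the secant
cubic of the Veronese surface is the only cubic singular along that
surface. Identity \eqref{eq:Key} is a form of the fact that the projected
Veronese surface of squares of binary quadratics lies on no quadric in
$\mathbb{P}^4$. The relations $\hat a \hat a=0$ span the quadrics apolar to
the symmetric determinant, which were determined in \cite{Sha13}.
\end{re}

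\subsection{An upper bound at $D$}

\begin{prop} \label{prop:77}
We have $\dim K(D) \leq 77$.
\end{prop}

\begin{proof}
Let $H \in K(D)$. We sort its values by the number of arguments from $U$.

{\em At least two arguments from $U$.} Fix $u \in U$. Since $Vu=0$, we have
\[ G_H(x,y,z,u)=H(xy,z,u) \quad \text{for all } x,y,z \in V. \]
This trilinear form in $x,y,z$ is symmetric. By \eqref{eq:Product}, it
vanishes when $x \in U$ and when $x=y=\hat a$. By Lemma~\ref{lm:Cubic} it
equals $\lambda(u)(xy|z)$ for some scalar $\lambda(u)$. As the products
span $U$, we obtain
\[ H(u',z,u)=\lambda(u)(u'|z) \quad \text{for all } u,u' \in U,\ z \in V. \]
The left-hand side is symmetric in $u$ and $u'$, so
$\lambda(u)u'=\lambda(u')u$. Taking $u' \notin \CC u$ gives $\lambda(u)=0$.
Thus $H$ vanishes on $U \times U \times V$.

{\em One argument from $U$.} By \eqref{eq:Product} we have
$G_H(\hat a,\hat a,\hat b,\hat b)=0$, so the restriction of $G_H$ to $W$
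lies in the $6$-dimensional space of Lemma~\ref{lm:Quartic}. Hence
\[ K_0:=\{H \in K(D) \mid G_H \text{ vanishes on } W^4\} \]
has codimension at most $6$ in $K(D)$. For $H \in K_0$ we have
\[ H(xy,z,w)=-H(zw,x,y) \quad \text{for all } x,y,z,w \in W. \]
Read this as a skew-symmetric bilinear form in $x \otimes y$ and
$z \otimes w$. By the left-hand side it factors through the surjective
multiplication map $W \otimes W \to U$ in its first argument, and by the
right-hand side it does so in its second. So $H(xy,z,w)=\omega_H(xy,zw)$
for a unique skew-symmetric form $\omega_H$ on $U$, and $\omega_H$
determines $H$ on $U \times W \times W$.

{\em No argument from $U$.} The remaining values form the restriction
$H|_W \in S^3U$.

We conclude that the linear map $K_0 \to \bigwedge^2U^* \oplus S^3U$,
$H \mapsto (\omega_H,H|_W)$, is injective. Therefore
$\dim K(D) \leq 6+15+56=77$.
\end{proof}

\section{Proof of Theorem~\ref{thm:XY1}} \label{sec:XY1}

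\subsection{Dimension at least twelve}
By Proposition~\ref{prop:77}, $\dim K(D)<78=\binom{13}{2}$. Since
$\binom{n+2}{2}=\binom{n+1}{2}+n+1$, induction with Lemma~\ref{lm:Add}
shows that for each $n \geq 12$ the tensor
\[ T:=D+e_{13}^3+\cdots+e_n^3 \]
lies in $X(\CC^n)$ and has $\dim K(T)<\binom{n+1}{2}$. By
Lemma~\ref{lm:Lower}, $T \notin Y(\CC^n)$. \qed

\subsection{Dimension at most three}
To keep the proof self-contained, we also derive Robeva's half of the
theorem. We borrow the device of perturbing a cyclic matrix from the study
of commuting pairs of matrices; see \cite{MT55,Gur92}.

\begin{lm} \label{lm:Cyclic}
If $n \leq 3$, then every commuting family of self-adjoint operators on $V$
commutes with some self-adjoint operator $M$ that has a cyclic vector.
\end{lm}

\begin{proof}
The joint generalised eigenspaces of the family are pairwise orthogonal. It
suffices to find $M$ on each of them, since adding scalars makes the
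spectra disjoint. After subtracting scalars, we may thus assume that all
members are nilpotent.

If all members are zero, take any self-adjoint $M$ with distinct
eigenvalues. If some member has rank $n-1$, take that member. Otherwise
$n=3$, and each nonzero member has the form $x \mapsto (u|x)u$ with $u$
isotropic. Two such operators commute only if their vectors are
proportional or orthogonal, and $V$ contains no isotropic plane. So all
members are multiples of a single operator $x \mapsto (u|x)u$. Choose
$e \in u^\perp$ with $(e|e)=1$ and set $Mx:=(u|x)e+(e|x)u$. Then
$M^2x=(u|x)u$ and $M^3=0$, so $M$ is a single Jordan block that commutes
with the family.
\end{proof}

Now let $n \leq 3$ and $T \in X(V)$. The operators $L_x$ commute, so
Lemma~\ref{lm:Cyclic} provides $M$, with a cyclic vector $v$. We have
$T(x,My,z)=T(x,y,Mz)$, and by symmetry $M$ can be moved between any two
arguments of $T$.

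For self-adjoint $N$ near $M$, the vector $v$ is still cyclic. Define
$T_N \in S^3V$ by
\[ T_N\bigl(p(N)v,q(N)v,r(N)v\bigr):=T\bigl((pqr)(N)v,v,v\bigr),
\qquad p,q,r \in \CC[t]. \]
This is well defined, because $p(N)v=0$ implies $(pqr)(N)v=0$. We have
$T_M=T$, and evaluating on the basis $v,Nv,\ldots,N^{n-1}v$ shows that
$T_N$ is continuous in $N$.

If $N$ has distinct eigenvalues, then it has an orthonormal eigenbasis
$e_1,\ldots,e_n$. The identity $T_N(Nx,y,z)=T_N(x,Ny,z)$ then forces
$T_N(e_i,e_j,.)=0$ for $i \neq j$, so $T_N$ is strongly odeco. Such $N$ are
dense among the self-adjoint operators. Letting them tend to $M$ gives
$T \in Y(V)$, and Theorem~\ref{thm:XY1} is proved. \qed

\section{Proof of Theorem~\ref{thm:XY2}} \label{sec:XY2}

\subsection{A frame bundle}
As in \cite{BDS22}, we pass between ideals and tensors by choosing a linear
form and an orthonormal basis. Allowing arbitrary algebra generators lets a
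single variety handle both directions.

Let $R:=\CC[t_1,\ldots,t_n]$. Let $E$ be the variety of pairs $(I,\ell)$
with $I \in \HG$ and $\ell \in (R/I)^*$ such that the bilinear form
$\ell(fg)$ on $R/I$ is nondegenerate. It is open in a vector bundle over
$\HG$, and it meets every fibre by the Gorenstein property. So the
components of $E$ correspond to those of $\HG$.

Let $P$ be the variety of triples $(I,\ell,\phi)$ with $(I,\ell) \in E$ and
$\phi:R/I \to V$ an isometry. This is a principal $\OO(V)$-bundle over $E$,
so the map $P \to E$ is open and surjective and its fibres are the orbits.
Closed subsets of $E$ therefore correspond to $\OO(V)$-stable closed
subsets of $P$, and components of $E$ to orbits of components of $P$.

\subsection{Completing the proof}
A point of $P$ gives a tensor $T \in X^0(V)$ by
$T(\phi f,\phi g,\phi h):=\ell(fgh)$, and vectors $v_i:=\phi(t_i)$. This
identifies $P$, equivariantly, with
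\[ \{(T,v_1,\ldots,v_n) \in X^0(V) \times V^n \mid
\text{the $v_i$ generate $V$ as a unital algebra}\}. \]
For the inverse, let $\phi:R \to V$ be evaluation at $(v_1,\ldots,v_n)$,
and set $I:=\ker\phi$ and $\ell(f):=(\phi(f)|\phi(1))$. The inverse is a
morphism because the unit element, as the unique solution of a linear
system, depends regularly on $T$.

The displayed set is open in $X^0(V) \times V^n$. It is also dense, since
it contains all points for which the $v_i$ form a basis. So its components
correspond to those of $X^0(V)$, which gives the bijection.

The algebra of $T \in X^0(V)$ is reduced exactly when
$T=\sum_i \lambda_ie_i^3$ with the $e_i$ orthonormal and all
$\lambda_i \neq 0$; the $e_i$ are the normalised primitive idempotents.
These tensors are the image of $\SO(V) \times (\CC^*)^n$, so they form an
irreducible dense subset of $Y^0(V)$. Hence the preimage in $P$ of the
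smoothable component is $P \cap (Y^0(V) \times V^n)$.

Finally, for odd $n$ the group $\OO(V)$ lies in the connected group
$\CC^* \cdot \SO(V)$. The latter acts on $X^0(V)$, and so it preserves each
component. \qed

\begin{re} \label{re:14}
For $n=14$ the passage to orbits is necessary. This remark relies on two
results from \cite{CJN15}: for $n=14$ the locus $\HG$ has two components,
and every non-smoothable Gorenstein algebra of dimension $14$ is local with
Hilbert function $(1,6,6,1)$.

By the proof above, $X^0(V) \setminus Y^0(V)$ is nonempty and consists of
tensors with such algebras. The maximal ideal $\fm=\{x \mid \tr L_x=0\}$
satisfies $\dim \fm^2=7$ and $(\fm^2|\fm^2)=(\fm^4|1)=0$. So
$T \mapsto \fm^2$ is an equivariant morphism from $X^0(V) \setminus Y^0(V)$
to the variety of maximal isotropic subspaces of $V$. That variety has two
connected components, which are exchanged by any reflection. Hence the
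second orbit in Theorem~\ref{thm:XY2} has two elements, and $X^0(\CC^{14})$
has three components rather than two. The argument in
\cite[Section 9]{BDS22} takes $\CC^* \cdot \OO(V)$ to be irreducible, which
is true only for odd $n$.
\end{re}

\end{document}
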